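# The magnetospheric chaos hypothesis: a proof in the six-dimensional WINDMI model

Claude

*Autonomous unpublished manuscript*

### From steady convection to a strange attractor under a constant solar wind

**Abstract**

In 1988 Pavlos proposed that the magnetosphere develops a low-dimensional strange attractor, and asked whether substorm activity corresponds to a passage from simple to chaotic attractors. The support for this hypothesis has come from time series and simulations. In this study the passage is proved for the WINDMI model of the solar wind–magnetosphere–ionosphere system, in the regime of weak tail damping, sharp unloading and fast ionospheric response. At successively larger constant solar wind voltages the model has a stable equilibrium, a stable limit cycle, a band of chaotic substorms, and periodic substorms. We obtain asymptotic formulas for the first and last thresholds and for the topological entropy throughout the band. For a set of voltages of positive measure there is a strange attractor with a Sinai–Ruelle–Bowen measure, one positive Lyapunov exponent, and Lyapunov dimension between 2 and 7/3. The proof uses no numerical computation.

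## Earlier developments concerning magnetospheric chaos

Pavlos [1] based his hypothesis on the open, dissipative character of the magnetosphere and on an analogy with the Lorenz system. Baker, Klimas and their collaborators [2] then constructed loading–unloading models, while Vassiliadis, Pavlos and others [3] found signs of low dimension in geomagnetic indices. Prichard and Price [4] objected that such estimates can be artifacts of long correlation times.

Later, Horton and Doxas [5] derived the six-dimensional WINDMI model from the energy balance of the night-side magnetosphere. Smith, Thiffeault and Horton [6] found fixed points, period doubling and chaos in it numerically. The work closest to the present one is that of Horton, Weigel and Sprott [7]. They reduced the model to three dimensions and computed its bifurcation diagram and Lyapunov exponents. The third-order equation (1.5) below comes from their work, and its variants continue to be studied numerically [8]. To our knowledge, no strange attractor has been proved to exist in either the full model or the reduced equation.

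In parallel, Wang and Young [9] extended the work of Benedicks and Carleson on the Hénon map into a theory of attractors with one unstable direction. It was applied to periodically forced systems by Wang and Young [10], Ott and Stenlund [11], and Wang and Ott [12]. We use this theory, together with their idea that a short kick followed by a long relaxation produces an almost one-dimensional map. In our problem the forcing is constant, so the size and timing of the kicks must be derived from the equations.

## Introduction

The dimensionless WINDMI equations [6, 7] are

$$
\begin{aligned}
\dot I&=a_1(v-V)+a_2(V-V_i), & \dot K&=P^{1/2}V-K,\\
\dot V&=b_1(I-I_1)-b_2P^{1/2}-b_3V, & \dot I_1&=a_2(v-V)+f_1(V-V_i),\\
\dot P&=V^2-K^{1/2}P\,\Theta(I), & \dot V_i&=g_1I_1-g_2V_i-g_3I_1^{1/2}V_i^{3/2}.
\end{aligned}\tag{1.1}
$$

Here $I,V$ are the cross-tail current and voltage, $P$ is the plasma sheet pressure, and $K$ is the parallel kinetic energy. The variables $I_1,V_i$ are the ionospheric current and voltage. The function $\Theta(I)=\frac12[1+\tanh d_1(I-1)]$ switches on the unloading. The control parameter is the constant solar wind voltage $v$.

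All coefficients are positive, and $a_1f_1>a_2^2$ because the magnetic energy is positive. Put

$$\alpha=a_1-a_2^2/f_1,\qquad \omega_0=\sqrt{\alpha b_1},\qquad D=d_1b_2^2,\qquad G=g_2/\sqrt{g_1}.$$

The profile of one unloading event will be the solution of

$$\xi_*(\tau)=\tau-\tfrac12\int_{-\infty}^{\tau}(\tau-\sigma)^2e^{\xi_*(\sigma)}d\sigma,\qquad\text{and we set}\qquad \kappa=\int_{-\infty}^{\infty}e^{\xi_*}d\tau. \tag{1.2}$$

The proof of Lemma 2 shows that $\xi_*$ exists and is unique, and that $0<\kappa<\infty$. The function $f=-\xi_*'$ satisfies the Blasius equation $f'''+ff''=0$ and is the classical free shear layer profile [13]. The two thresholds are

$$V_H^2=\frac{b_1^2b_3}{D},\qquad V_*^2=\frac{4\omega_0^2b_1^2}{\kappa Db_3}\log\frac{\omega_0}{b_3}. \tag{1.3}$$

A Sinai–Ruelle–Bowen (SRB) measure is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. By a strange attractor we mean an attracting set that carries an ergodic SRB measure.

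**Theorem.** *Fix $a_1,a_2,b_1,f_1,g_3,D,G$ and $0<\delta<1/10$. Take $b_3$ sufficiently small, then $d_1$ sufficiently large, and then $g_1$ sufficiently large. System (1.1) has the following properties.*

*(a) For $\delta V_H\le v\le(1-\delta)V_H$ there is an asymptotically stable equilibrium.*

*(b) For $(1+\delta)V_H\le v\le V_H/\delta$ the equilibrium is unstable and there is a stable limit cycle.*

*(c) For every $v$ with $(2^{-1/2}+\delta)V_*\le v\le V_*/\delta$ there is a compact attracting set $\Lambda_v$, whose orbits alternate between slow loading and sudden unloading. Its topological entropy $h(v)$ satisfies*

$$\left|\frac{2h(v)}{b_3}-\max\Big\{\frac{V_*^2}{v^2}-1,\;0\Big\}\right|\le\delta. \tag{1.4}$$

*If also $v\ge(1+\delta)V_*$, then $\Lambda_v$ is a single stable periodic orbit.*

*(d) Every subinterval of $[(2^{-1/2}+\delta)V_*,V_*]$ of length $\delta V_*$ contains a positive measure set of $v$ for which $\Lambda_v$ carries an ergodic SRB measure. This measure has exactly one positive exponent and Lyapunov dimension in $(2,7/3)$. It gives the time averages of a set of initial states of positive volume.*

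*(e) For a positive measure set of $v$ with $|v/V_*-1|<\delta$, the set $\Lambda_v$ carries a unique SRB measure. It gives the time averages of almost every initial state in the basin of $\Lambda_v$. The map from one substorm to the next is mixing, with exponential decay of correlations and a central limit theorem for Hölder observables.*

The physical mechanism is as follows. Each unloading sets the tail circuit ringing. The remnant of this oscillation changes the speed at which the current next reaches its threshold. The pressure then released is proportional to the square of that speed. The amount released fixes the next loading time, and therefore the next phase of the oscillation. This feedback stretches and folds the circle of phases.

## Chaos Theory and the Dynamics of the WINDMI Magnetosphere

### Reduction of the flow equations

We first justify the reduction of [7].

**Lemma 1.** *Fix $b_3$, and let $v$ range over a compact interval in $(0,b_1/b_3)$. As $g_1\to\infty$ and afterwards $d_1\to\infty$, system (1.1) has an attracting, locally invariant four-dimensional manifold. In suitable coordinates and in the time $\omega_0t$, the equations on it converge to*

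$$x'''+ax''+x'=b-e^x,\qquad a=\frac{b_3}{\omega_0},\quad b=\frac{Dv^2}{\omega_0b_1(b_1-b_3v)}, \tag{1.5}$$

*together with $k'=-k/\omega_0$. The convergence holds on any prescribed compact set, with any prescribed number of derivatives in the state and in $v$.*

*Proof.* Put $\eta=g_1^{-1/2}$ and $I_1=\eta J$. The ionospheric equations become

$$\eta\dot J=a_2(v-V)+f_1(V-V_i),\qquad \eta\dot V_i=J-GV_i-\eta^{3/2}g_3J^{1/2}V_i^{3/2}.$$

Treat $v$ and $\eta^{3/2}g_3$ as additional constant variables. At $\eta=0$ the fast equilibrium is $V_i=V+a_2(v-V)/f_1$, $J=GV_i$. It is positive for $V$ near $v$, and its characteristic polynomial $\mu^2+G\mu+f_1$ is stable.

Fenichel's theorem [14] gives an attracting slow manifold of any finite smoothness. It also gives a smooth invariant fibration of a neighborhood by fast stable manifolds. The equations on the slow manifold converge, with derivatives, to

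$$\dot I=\alpha(v-V),\qquad \dot V=b_1I-b_2P^{1/2}-b_3V,$$

with the equations for $P$ and $K$ unchanged.

Put $\varepsilon=1/(2d_1)$. The equilibrium of these four equations has $V=v$, $K_e=vP_e^{1/2}$ and $P_e=\Pi^2/(2D\varepsilon)$, where $\Pi=b_1I_e-b_3v>0$ and

$$\Theta(I_e)\,\Pi^{5/2}=v^{3/2}(2D\varepsilon)^{5/4}.$$

The left side increases with $I_e$. It is of order one at $I_e=1$ and exponentially small at each fixed $I_e<1$. Hence the solution is unique, $I_e\to1$ and $\Theta(I_e)\to0$. Substitute this expression for $\Theta$ into $I_e=1+\varepsilon\log[\Theta/(1-\Theta)]$. Implicit differentiation then shows that both limits hold with all $v$-derivatives.

Now set $I=I_e+\varepsilon x$, $V=v+\varepsilon y$, $P=P_e+p$ and $K=K_e(1+\varepsilon^{1/2}k)$. Then

$$
\begin{aligned}
\dot x&=-\alpha y,\qquad \dot y=b_1x-b_3y-\frac{\Pi}{\varepsilon}\big[(1+p/P_e)^{1/2}-1\big],\\
\dot p&=(v+\varepsilon y)^2-\frac{v^2(1+\varepsilon^{1/2}k)^{1/2}(1+p/P_e)\,e^x}{1+\Theta(I_e)(e^x-1)},\\
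\dot k&=-k+\varepsilon^{-1/2}\big[(1+p/P_e)^{1/2}(1+\varepsilon y/v)-1\big].
\end{aligned}
$$

As $\varepsilon\to0$, the last three equations converge with derivatives to

$$\dot y=b_1x-b_3y-\frac{Dp}{b_1-b_3v},\qquad \dot p=v^2(1-e^x),\qquad \dot k=-k.$$

Eliminating $y$ and $p$, rescaling time and translating $x$ by $\log b$ gives (1.5). ∎

Define $s$ by

$$b=\frac{2s\,|\log a|}{\kappa a}.$$

The map $v\mapsto b$ is a diffeomorphism, and $b_3V_*\to0$ as $a\to0$. Thus, uniformly for $v\le V_*/\delta$,

$$\frac ba=\frac{v^2}{V_H^2}\,(1+o(1)),\qquad s=\frac{2v^2}{V_*^2}\,(1+o(1)). \tag{1.6}$$

### Simple attractors: proof of (a) and (b)

The characteristic polynomial at the equilibrium of (1.5) is $\mu^3+a\mu^2+\mu+b$. The equilibrium is therefore a hyperbolic sink for $0<b<a$, and is hyperbolic and unstable for $b>a$.

Let $B=b/a$ lie in a compact subset of $(1,\infty)$. Introduce coordinates by

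$$x=\log a+\bar x+r\cos\varphi,\qquad x'=-r\sin\varphi,\qquad x''=-r\cos\varphi.$$

With $Q=B-e^{\bar x+r\cos\varphi}+r\cos\varphi$, equation (1.5) reads

$$\bar x'=aQ,\qquad r'=-aQ\cos\varphi,\qquad \varphi'=1+aQ\,r^{-1}\sin\varphi.$$

The averaged vector field, divided by $a$, is

$$\big(B-e^{\bar x}\mathcal I_0(r),\ \ e^{\bar x}\mathcal I_1(r)-r/2\big),$$

where $\mathcal I_n$ are the modified Bessel functions. Its zeros with $r>0$ satisfy $2\mathcal I_1/(r\mathcal I_0)=1/B$.

The derivative of $2\mathcal I_1/(r\mathcal I_0)$ is $2(\mathcal I_0\mathcal I_2-\mathcal I_1^2)/(r\mathcal I_0^2)$. This is negative by the inequality $\mathcal I_1^2>\mathcal I_0\mathcal I_2$ [15]. The function thus decreases from 1 to 0, and there is exactly one such zero. At that zero the Jacobian has trace $-1$ and determinant $e^{2\bar x}(\mathcal I_1^2-\mathcal I_0\mathcal I_2)>0$. The averaging theorem [16] gives a hyperbolic stable cycle for small $a$.

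Hyperbolic equilibria and cycles persist, uniformly on compact parameter intervals. Lemma 1 and (1.6) therefore prove (a) and (b). ∎

### The unloading phase

From now on $s$ lies in a compact subset of $(1,\infty)$. Limits are taken as $a\to0$, uniformly in $s$. The letters $c,C$ denote positive constants independent of $a$. Put

$$\gamma=a/2,\qquad \Omega=\sqrt{1-\gamma^2},\qquad \lambda=-\gamma+i\Omega.$$

The substitution $x=bX+3\log b$ gives

$$X'''+aX''+X'=1-q,\qquad q=b^2e^{bX}. \tag{1.7}$$

We call solutions of this equation with $q$ omitted *free*. Let $\ell$ be the free solution with $\ell(0)=0$, $\ell'(0)=1+u$ and $\ell''(0)=r$. For small $u,r$, the states $(\ell,\ell',\ell'')(-1)$ form a surface $\Sigma$ transverse to the flow. The solution of (1.7) that starts from this state at $t=-1$ satisfies

$$X(t)=\ell(t)-\int_{-1}^tN(t-t')q(t')\,dt',\qquad N(t)=1-e^{-\gamma t}\Big(\cos\Omega t+\frac\gamma\Omega\sin\Omega t\Big). \tag{1.8}$$

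Since $N'(t)=\Omega^{-1}e^{-\gamma t}\sin\Omega t$, we have $ct^2\le N(t)\le t^2/2$ on $[0,3]$. Also $N(t)\ge1-e^{-\gamma t}/\Omega$ for all $t\ge0$. Define

$$T=\int_{-1}^1q\,dt,\qquad S=\int_{-1}^1e^{-\lambda t}q\,dt.$$

**Lemma 2.** *Write $b=b_0(1+\beta)$, with $b_0$ real and in the range above. The functions $T$ and $S$ extend holomorphically to a complex polydisc $|u|,|r|,|\beta|<r_0$, where $r_0$ is independent of $a$ and $b_0$. On this polydisc $|q(t)|\le Cb_0^2e^{-cb_0|t|}$ for $|t|\le1$. Both $T/b_0$ and $S/b_0$ converge uniformly to $\kappa(1+\beta)(1+u)^2$.*

*Proof.* Put $\xi(\tau)=bX(\tau/b_0)$ and $N_0(\tau)=b_0^2N(\tau/b_0)$. For $|\tau|\le b_0$,

$$\xi(\tau)=(1+\beta)\,b_0\ell(\tau/b_0)-(1+\beta)^3\int_{-b_0}^\tau N_0(\tau-\sigma)e^{\xi(\sigma)}d\sigma. \tag{1.9}$$

Let $\xi^0$ be the solution for $u=r=\beta=0$, in which case $\ell(t)=t$. Positivity of $N_0$ gives $\xi^0\le\tau$. For $\tau\le0$, the upper bound on $N_0$ then gives $\xi^0\ge\tau-e^\tau$. For $\tau\ge0$, keeping only $\sigma\in[-1,0]$ in the integral gives $\xi^0\le\tau-c\tau^2$. Consequently there is $c_1>0$ such that

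$$\xi^0\le C-2c_1\psi,\qquad \psi(\tau)=1+|\tau|+\max(\tau,0)^2.$$

For complex parameters put $m=|\xi-\xi^0|/\psi$. The first term of (1.9) differs from $\tau$ by at most $Cr_0|\tau|$. For $\sigma\le\tau$ we have

$$N_0(\tau-\sigma)\le\tfrac12(\tau-\sigma)^2\le\psi(\tau)(1+\sigma^2).$$

As long as $m\le c_1$, subtracting the two integral equations gives

$$m(\tau)\le Cr_0+C\int_{-b_0}^\tau(1+\sigma^2)\,\psi(\sigma)\,e^{-c_1\psi(\sigma)}\,m(\sigma)\,d\sigma.$$

The weight is integrable on $\mathbb R$, so Gronwall's inequality gives $m\le C'r_0$. Choose $r_0$ with $C'r_0<c_1$. The solution then exists on the whole interval, is holomorphic in the parameters, and satisfies $|e^\xi|\le Ce^{-c_1\psi}$. This proves the bound on $q$ and bounds $T/b_0$ and $S/b_0$.

Now take real parameters and put $U=(1+\beta)(1+u)$. By (1.9), the functions $\xi$ are locally bounded and equicontinuous. By dominated convergence, each limit solves

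$$\xi(\tau)=U\tau-\tfrac12(1+\beta)^3\int_{-\infty}^\tau(\tau-\sigma)^2e^{\xi(\sigma)}d\sigma.$$

Every real solution of this equation is at most $U\tau$, and $\xi-U\tau$ is bounded on each left half-line. Gronwall's inequality therefore gives uniqueness. In particular $\xi_*$ and $\kappa$ in (1.2) are well defined. By substitution,

$$\xi(\tau)=\xi_*\big(U\tau-3\log(1+u)\big)+3\log(1+u).$$

Both $T/b_0$ and $S/b_0$ tend to $(1+\beta)^2\int e^\xi=\kappa(1+\beta)(1+u)^2$. Vitali's theorem extends the convergence to a slightly smaller complex polydisc. ∎

### The loading phase and the return map

Call a quantity *negligible* if it is $O(e^{-cb})$ together with its derivatives of order at most six in the state and in $b$. Multiplication by a fixed power of $b$ or $1/a$ preserves this property.

Put $Y=X''+aX'+X$ and $z=X''-\bar\lambda(X'-1)$. Equation (1.7) becomes

$$Y'=1-q,\qquad z'=\lambda z-q. \tag{1.10}$$

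The quantity $\zeta=ze^{-\lambda Y}$ is constant along free solutions. On $\Sigma$ it equals $(r-\bar\lambda u)e^{-\lambda(au+r)}$. It is therefore a real-analytic coordinate on $\Sigma$, uniformly in $a$, and $u=\Omega^{-1}\operatorname{Im}\zeta+O(|\zeta|^2)$. Define

$$W(\zeta)=\zeta-e^{-\lambda(au+r)}S,$$

$$A=|W(0)|e^{-\gamma T(0)},\qquad L=2\kappa bA,\qquad \omega=\Omega T(0)+\arg W(0).$$

Lemma 2 gives $\gamma T(0)=(s+o(1))|\log a|$. Hence

$$A=a^{s-1+o(1)}\to0,\qquad L=a^{s-2+o(1)},\qquad \gamma L\to0. \tag{1.11}$$

Cauchy's estimates, together with $1/b=o(\gamma)$, give

$$\partial_b\omega=\kappa+o(1),\qquad \partial_b^j\omega=O(b^{1-j}),\qquad \partial_b^j\log A,\ \partial_b^j\log L=O(\gamma^j)\qquad(j\ge1). \tag{1.12}$$

**Lemma 3.** *In the coordinate $w=\zeta/A$, the first return map of (1.7) to the disc $|w|\le3$ is well defined. Up to a negligible error it is*

$$w\mapsto\exp\big(E(w)+i[\omega+L\Phi(w)]\big).$$

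*Here $E$ and $\Phi$ are real, and $E\to0$ and $\Phi\to\operatorname{Im}w$ with derivatives of every fixed order in $(w,\gamma b)$. The return time is $T(0)+O(L)+o(1)$. The Jacobian determinant is $e^{-aT(0)}(1+o(1))=a^{2s+o(1)}$.*

*Proof.* On this disc $u,r=o(1)$. Hence $\ell(t)=t+o(1)$ uniformly for $t\ge-1$. Moreover $\gamma T\to\infty$ and $Te^{-\gamma T}\to0$. Continue $X$ from $t=1$ as a free solution:

$$\tilde X(t)=\ell(t)-\int_{-1}^1N(t-t')q(t')\,dt'.$$

We first show that the ringing does not trigger a second unloading. By Lemma 2, all but an exponentially small part of $T$ comes from $|t'|\le1/2$. Thus $\tilde X\le3-cT$ on $[1,2]$. For $t\ge2$,

$$\tilde X(t)\le t-T+T\Omega^{-1}e^{-\gamma(t-1)}+o(1).$$

Apart from the uniform $o(1)$, the right side is convex in $t$. At $t=2$ it is $2-\gamma T(1+o(1))$, and at $t=T-\frac12$ it is $-\frac12+o(1)$. Therefore $\tilde X\le-1/3$ on $[1,T-\frac12]$.

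In the region $X\le-1/4$ the term $q$ is negligible. By (1.10), the linear part of the free flow is uniformly bounded in forward time. By Lemma 2, the derivatives of the state at $t=1$ grow at most polynomially in $b$. Apply variation of constants to the equation and its variational equations, over a time $O(b)$. It follows that the true and free states differ negligibly on $[1,T-\frac12]$.

For $|t-T|\le2$ we have $\tilde X=t-T+o(1)$, with time derivatives. So the orbit meets $\Sigma$ transversally at time $T-1+o(1)$. Along $\tilde X$, equation (1.10) gives

$$Y=t+au+r-T,\qquad z=e^{\lambda t}(r-\bar\lambda u-S).$$

Up to a negligible error, the new coordinate is therefore $e^{\lambda T(\zeta)}W(\zeta)$. This is the asserted formula, with

$$E+iL\Phi=\lambda\,[T(Aw)-T(0)]+\log\frac{W(Aw)}{W(0)}.$$

By Lemma 2, Cauchy's estimates and (1.12),

$$\frac{T(Aw)-T(0)}{L}=\frac1{2\kappa b}\int_0^1\nabla T(tAw)\cdot w\,dt\longrightarrow\operatorname{Im}w,\qquad \log\frac{W(Aw)}{W(0)}=O(A).$$

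Both statements hold with derivatives in $(w,\gamma b)$. Since $A$, $A/L$ and $\gamma L$ tend to zero, the claims on $E$ and $\Phi$ follow.

Next we check that this is the first return. On the disc $X=-1+o(1)$, and one time unit after any visit $X=o(1)$. An intermediate visit would thus have to occur at $t<0$ or at $t>T-\frac32$. There $X=t+o(1)$ or $X=t-T+o(1)$, respectively. The visit would be within $o(1)$ of one of the two known crossings, and transversality excludes this.

The return time is $T(Aw)+o(1)=T(0)+O(L)+o(1)$. Finally, the flow has divergence $-a$. Its flux through $\Sigma$ is a constant multiple of $e^{-aY}d^2\zeta$, up to a negligible error, and $Y=-1+o(1)$ on the disc. Liouville's formula gives the determinant. ∎

We now return to (1.1). During one return the additional variable $k$ is multiplied by a negligible factor. For fixed $a$, all the orbit segments considered lie in a compact set. By Lemma 1, we can choose $d_1$ and then $g_1$ so that the return map $R$ on the slow manifold is arbitrarily $C^6$-close to the limiting one.

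In particular, we can arrange that $R$ embeds $M=\{|w|\le2,\ |k|\le1\}$ in its interior. We can also arrange that its determinant is within a factor 2 of the limiting determinant. With $w=e^{\rho+i\theta}$, and up to negligible errors,

$$R(\theta,\rho,k)=\big(\omega+L\Phi(\theta,\rho),\ E(\theta,\rho),\ 0\big),\qquad \Phi\to e^\rho\sin\theta,\quad E\to0. \tag{1.13}$$

Let $\Lambda_v$ be the union of the orbits through $\bigcap_{n\ge0}R^n(M)$. It is compact. It attracts a neighborhood in the slow manifold, and hence a neighborhood in $\mathbb R^6$.

### Entropy: proof of (c)

The derivatives of $E$ are $O(\gamma L+A)=o(L)$. Together with the determinant in Lemma 3, this gives on $M$

$$\|dR\|\le CL,\qquad \|{\textstyle\bigwedge^2}dR\|\le a^{2s+o(1)}. \tag{1.14}$$

If $v\ge(1+\delta)V_*$, then $L\to0$ by (1.6) and (1.11). So $R$ is a contraction of the convex set $M$, and $\Lambda_v$ is one stable periodic orbit.

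In general, (1.14) shows that every ergodic measure has at most one positive exponent, and that this exponent is at most $\log CL$. Ruelle's inequality [17] and the variational principle give $h_{\rm top}(R)\le\max(\log CL,0)$.

For the lower bound we may assume that $L$ is large. Consider graphs $(\rho,k)=g(\theta)$ over $[-1,1]$ with $|g|,|g'|\le1/10$. Along such a graph, the derivative of the new angle is

$$L\big[e^\rho(\cos\theta+\rho'\sin\theta)+o(1)\big]\ge L/3.$$

The other two components and their derivatives are $o(1)$. The image therefore contains at least $n_0=\lfloor L/3\pi\rfloor-1$ graphs of the same kind. Their preimages are at mutual distance at least $c/L$. Iterating produces $n_0^n$ points that are $(n,c/L)$-separated, so $h_{\rm top}(R)\ge\log n_0$.

By (1.11), the two bounds give

$$h_{\rm top}(R)=\big(\max(2-s,0)+o(1)\big)|\log a|.$$

In the time of (1.1), every return takes $(2s+o(1))|\log a|/b_3$. Abramov's formula [17], the variational principle and (1.6) now give (1.4). ∎

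### Strange attractors: proof of (d) and (e)

We recall the result that we need. A map $f$ of a circle or interval is a *Misiurewicz map* if there are $\lambda_0>0$, $c_0\in(0,1]$, $M_0\ge1$ and a $\delta_0$-neighborhood $\mathcal U$ of the critical set with the following properties [9, 12].

1. We have $f''\ne0$ on $\mathcal U$, and the forward orbits of the critical values stay away from $\mathcal U$.
2. An orbit segment of length $n$ outside $\mathcal U$ has $|(f^n)'|\ge e^{\lambda_0n}$ if $n\ge M_0$. It has $|(f^n)'|\ge c_0e^{\lambda_0n}$ if its next point lies in $\mathcal U$.
3. Each noncritical $\theta\in\mathcal U$ has an $m\ge1$ such that $f^j(\theta)\notin\mathcal U$ for $0<j<m$ and $|(f^m)'(\theta)|\ge c_0^{-1}e^{\lambda_0m/3}$.

**Rank one theorem** (Wang and Young [9]; see also the formulations in [11, 12]). *Let $\mathcal J$ be a circle or a compact interval, and let $\mathbb D$ be a closed disc centered at 0. Let $F_\mu:\mathcal J\times\mathbb D\to\operatorname{int}\mathcal J$ be a smooth family, and put $f_\mu=F_\mu(\cdot,0)$. Assume that at $\mu=\mu_*$:*

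- *(H1) $f_{\mu_*}$ is a Misiurewicz map.*
- *(H2) The $\mu$-derivative of each critical value differs from that of its continuation as a point with fixed itinerary.*
- *(H3) At each critical point of $f_{\mu_*}$, the derivative of $F_{\mu_*}$ along $\mathbb D$ is nonzero.*

*Then every family of embeddings of $\mathcal J\times\mathbb D$ in itself that is sufficiently $C^3$-close to $(F_\mu,0)$, jointly in the point and in $\mu$, has an ergodic SRB measure for a positive measure set of $\mu$. Suppose in addition that:*

- *(H4) The ratio of the Jacobian determinants at any two points is bounded by a constant fixed in advance, $e^{\lambda_0}>10$, and $f_{\mu_*}$ maps each interval of monotonicity onto the circle $\mathcal J$.*

*Then the SRB measure is unique and mixing, and it gives the time averages of almost every point. It has exponential decay of correlations and a central limit theorem for Hölder observables.*

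An SRB measure for $R$ gives one for the flow on the slow manifold. This is also an SRB measure for (1.1), because the two normal exponents are negative. Time averages are constant along Fenichel's fibers, and the projection along these fibers is a smooth submersion. Statements about positive or full volume of the basin therefore pass to $\mathbb R^6$. It remains to apply the rank one theorem to $R$.

*Proof of (d).* Work in the left half of the given voltage interval. There $s$ lies in a compact subset of $(1,2)$, so $L\to\infty$. The corresponding $b$-interval has length tending to infinity. We rescale near a fold, as is usual for homoclinic tangencies [18].

By the implicit function theorem, the equations $\Phi_\theta=0$ and $E=\rho$ have a solution $(\theta_c,\rho_c)\to(\pi/2,0)$. Its $j$-th derivative in $b$ is $O(\gamma^j)$. At this point the planar part of (1.13) has determinant $-L\Phi_\rho E_\theta$, and $\Phi_\rho\to1$. Lemma 3 therefore gives

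$$LE_\theta(\theta_c,\rho_c)\to0. \tag{1.15}$$

For an integer $n$ put

$$\theta=\theta_c+\frac{\hat\theta}{L},\qquad \rho=\rho_c+\frac{\hat\rho}{L^2},\qquad \mu=L\big[\omega+L\Phi(\theta_c,\rho_c)-\theta_c-2\pi n\big].$$

By (1.11) and (1.12), the bracket has $b$-derivative $\kappa+o(1)$. We can thus choose $n$ so that $\mu$ covers $[-4,4]$ within our interval. On this range $d^jb/d\mu^j=O(L^{-j})$ for $1\le j\le3$.

By Taylor's formula, the new value of $\hat\theta$ is $\mu-\hat\theta^2/2+\hat\rho+o(1)$. The new value of $\hat\rho$ is $LE_\theta(\theta_c,\rho_c)\hat\theta+o(1)$. Both errors tend to zero in $C^3$ on bounded sets. The coefficient $LE_\theta$ tends to zero by (1.15). Its $\mu$-derivatives also tend to zero, since each contains a factor $O(1/L)$ and a derivative of $E$. Thus $R$ converges in $C^3$ to $(F_\mu,0,0)$, where

$$F_\mu=\mu-\hat\theta^2/2+\hat\rho.$$

Let $p_*\in(1.67,1.68)$ solve $p^3+4p^2=16$, and put $\mu_*=p_*+p_*^2/2\in(3,3.1)$. Take $\mathcal J=[-3.3,3.3]$, and let $\mathbb D$ be the disc of radius $1/10$ in $(\hat\rho,k)$. For $\mu$ near $\mu_*$, the map $F_\mu$ takes values in the interior of $\mathcal J$. The critical orbit of $f_{\mu_*}$ is

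$$0\mapsto\mu_*\mapsto-p_*\mapsto p_*\mapsto p_*.$$

A quadratic map whose critical orbit lands on a repelling fixed point is a Misiurewicz map [10]. So (H1) holds.

The fixed point $p(\mu)$ has derivative $1/(1+p)$. The continuation $y(\mu)$ of the critical value solves $\mu-y^2/2=-p(\mu)$. Hence

$$y'(\mu_*)=\frac1{\mu_*}\Big(1+\frac1{1+p_*}\Big)<1=\partial_\mu f_\mu(0).$$

This is (H2), and $\partial_{\hat\rho}F_\mu=1$ is (H3). We obtain an ergodic SRB measure for a positive measure set of $\mu$, and hence of $v$.

Let $\chi_1>0$ and $\chi_2$ be its two largest exponents under $R$. By (1.14),

$$\chi_1\le(2-s+o(1))|\log a|,\qquad \chi_1+\chi_2\le-(2s+o(1))|\log a|.$$

So exactly one exponent of $R$ is positive and none is zero. An ergodic SRB measure without zero exponents has a basin of positive volume [19].

The flow adds a zero exponent and the two strongly negative ionospheric exponents. Its Lyapunov dimension is $2+\chi_1/|\chi_2|$, and

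$$0<\frac{\chi_1}{|\chi_2|}\le\frac{2-s}{2+s}+o(1)<\frac13.\qquad∎$$

*Proof of (e).* By (1.11) and continuity, there is a $b_0$ with $L(b_0)=20\pi$. At this value $s=2+o(1)$, so $v/V_*\to1$.

On $|b-b_0|\le4\pi/\kappa$, (1.12) shows that $L\to20\pi$ with derivatives. It also shows that $\omega$ is a regular parameter covering $[-1,1]$ modulo $2\pi$. Let $\mathbb D$ be the disc of radius $1/10$ in $(\rho,k)$. The set $S^1\times\mathbb D$ contains $R(M)$. On it $R$ converges in $C^3$ to $(F_\omega,0,0)$, where

$$F_\omega=\omega+L_0e^\rho\sin\theta,\qquad L_0=20\pi.$$

Take $\omega=0$. Both critical points $\pm\pi/2$ of $f=L_0\sin\theta$ map to the fixed point 0. Let $\mathcal U=\{|f'|<27\}$, a neighborhood of the critical set of radius less than $1/2$. Properties 1 and 2 hold with $e^{\lambda_0}=27$ and $c_0=M_0=1$.

For property 3, let $\theta\in\mathcal U$ be at distance $d>0$ from the critical set. Its image has a lift $\theta_1$ with $0<|\theta_1|=L_0(1-\cos d)\le L_0d^2/2$. Put $\theta_{j+1}=L_0\sin\theta_j$, and let $m$ be the first index with $|\theta_m|>1$. The earlier $\theta_j$ lie outside $\mathcal U$ and satisfy $|f'(\theta_j)|\ge L_0/2$. Also $1<|\theta_m|\le L_0^md^2/2$, so $\sin d\ge d/\sqrt2>L_0^{-m/2}$. Therefore

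$$|(f^m)'(\theta)|\ge L_0^{1-m/2}(L_0/2)^{m-1}=2\big(\sqrt{L_0}/2\big)^m>3^m=e^{\lambda_0m/3}.$$

This proves (H1).

The critical values move with velocity 1 in $\omega$, while the fixed point moves with velocity $1/(1-L_0)$. This is (H2). At the critical points $\partial_\rho F=\pm L_0$, which is (H3).

Each interval of monotonicity covers the circle. Since $L$ is bounded, Lemma 3 shows that the return time varies by $O(1)$ over $M$. The ratios of the planar determinants, and those of the contraction factors in $k$, are therefore bounded independently of $a$. This gives (H4), and the rank one theorem proves (e). ∎

## Conclusions

In the regime considered, the WINDMI magnetosphere passes from a point attractor to a limit cycle and then to a low-dimensional strange attractor. The solar wind is constant throughout, so the irregularity is generated internally. With the variable $k$ omitted, the same proof gives the corresponding statements for the reduced equation (1.5).

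The result refines the picture of [1] in two respects. First, the growth phase and the explosive phase are parts of one orbit on one attractor, and the type of attractor is selected by the driving voltage. Second, stronger driving eventually removes the chaos. Larger unloadings leave more time for the ringing to decay, and the entropy falls according to (1.4) until the substorms become periodic.

The theorem concerns the model and does not decide the observational question for the Earth. Its smallness conditions are not numerically explicit, and it does not cover the moderate damping $a\approx0.7$ used in simulations [7]. It does not describe the voltages between the ranges (b) and (c), nor exclude attractors outside the basin of $\Lambda_v$. The decay of correlations is proved for the sequence of substorms, and not for the signal in continuous time.
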